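\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\square$\bigbreak}

\begin{document}

\title{Robust heteroclinic cycles in multi-commodity\\ Physarum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Physarum model of an adaptive transport network, the capacity of each edge relaxes towards the size of the flow it carries.
With several commodities, this size is a norm of the vector of flows.
Convergence is known for one commodity and for the two-norm, and has been open for the one-norm, which measures total traffic.
We show that the $p$-norm dynamics converges on every network if and only if there is only one commodity or $p=2$.
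For every piecewise smooth non-Euclidean norm on the plane, we construct a network with two sources and one sink that has an asymptotically stable robust heteroclinic cycle, so that even time averages of the capacities diverge.
Such networks can approximate any Lotka--Volterra system on an attracting invariant manifold.
For the one-norm we give an example with six vertices.
\end{abstract}

\section{Introduction}

The slime mould \emph{Physarum polycephalum} finds shortest paths through mazes~\cite{NYT} and builds efficient networks between sources of food~\cite{Tero10}.
Tero, Kobayashi and Nakagaki~\cite{TKN} modelled it as an electrical network in which a tube widens when it carries much flow and narrows otherwise.
For a single commodity, the model converges to a shortest path~\cite{BMV,IJNT} and, more generally, to a flow of least cost~\cite{BBKKM}.

Network design involves several commodities that share the same tubes, and one must decide how their flows are combined.
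The obvious choice is to add their absolute values.
This one-norm rule is also what results from averaging the single-commodity model over randomly chosen terminals.
Bonifaci and co-authors~\cite{B22} introduced both this rule and a two-norm rule.
For the two-norm they found a Lyapunov function and proved convergence to its minimisers; see also~\cite{LFPD}.
The one-norm dynamics has been studied numerically~\cite{B22,LPD}, but to our knowledge its convergence has remained open.

We show here that it need not converge, and that the same is true for every piecewise smooth norm on the plane that does not come from an inner product.
Two commodities with a common destination are enough.
The obstruction is an attracting robust heteroclinic cycle of the kind found by May and Leonard~\cite{ML}: three edges displace one another in turn, for ever longer periods.
The cycle is a special case of a stronger result, that any Lotka--Volterra system can be approximated.

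The proof uses the electrical potentials to draw the network in the plane, as in Tutte~\cite{Tutte}, so that an equilibrium becomes a framework under tension.
A chain of edges transmits forces with a factor given by cross-ratios of directions, and displacements with a factor given by cross-ratios of the corresponding normals to the unit circle.
These two factors always agree only when the unit circle is an ellipse.
Otherwise, long chains act as one-way amplifiers.

Section~\ref{sec:prelim} gives the model and the main results.
Section~\ref{sec:states} computes how thin edges interact when they are added to a stable network, and Section~\ref{sec:chains} shows that this interaction is arbitrary.
The main results are proved in Section~\ref{sec:cycles}.
Section~\ref{sec:example} contains a small example, and Section~\ref{sec:discussion} some remaining questions.

\section{Preliminaries}\label{sec:prelim}

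A \emph{network} with $k$ commodities is a finite connected graph with lengths $c_e>0$ on its edges and demands $b_v\in\R^k$ at its vertices, where $\sum_v b_v=0$.
Edges are oriented arbitrarily.
Given capacities $x_e>0$, put $\omega_e=x_e/c_e$ and let $L$ be the weighted Laplacian,
$$
(L\phi)_v=\sum_{e=\{v,w\}}\omega_e(\phi_v-\phi_w).
$$
The potentials $\phi_v\in\R^k$ solve $L\phi=b$, and are unique up to translation.
For $e=(v,w)$ write
$$
\Delta_e=\phi_v-\phi_w,\qquad \Lambda_e=\Delta_e/c_e,\qquad q_e=x_e\Lambda_e .
$$
The components of $q_e$ are the electrical flows of the commodities through $e$.
Given a norm on $\R^k$, the \emph{Physarum dynamics} is
\begin{equation}\label{eq:phys}
\dot x_e=\|q_e\|-x_e=x_eH_e,\qquad H_e=\|\Lambda_e\|-1 .
\end{equation}
Electrical flows are bounded in terms of $b$ alone, so positive solutions exist, remain positive and are bounded for $t\ge0$.
The equation also makes sense when some capacities vanish, provided the other edges connect all vertices.
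Each face $x_e=0$ is flow-invariant.

\begin{definition}
A \emph{two-source network} has $k=2$ and three vertices $S_1,S_2,O$ with demands $(D_1,0)$, $(0,D_2)$ and $(-D_1,-D_2)$, where $D_1,D_2>0$. All other demands are zero.
\end{definition}

A norm is \emph{Euclidean} if it comes from an inner product.
A norm on $\R^2$ is \emph{piecewise smooth} if it is $C^\infty$ away from finitely many lines through the origin.
This includes all $p$-norms, $1\le p\le\infty$.
Our main results are the following.

\begin{theorem}\label{th:cycle}
For every piecewise smooth non-Euclidean norm on $\R^2$, there is a two-source network on which \eqref{eq:phys} has an asymptotically stable heteroclinic cycle.
For a non-empty open set of positive initial conditions, neither $x(t)$ nor $t^{-1}\int_0^tx(s)\,ds$ converges.
These properties persist under small changes of the lengths.
\end{theorem}

\begin{theorem}\label{th:LV}
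Fix such a norm, a real $N\times N$ matrix $M$, a vector $r\in\R^N$, and $R,\delta>0$.
There is a two-source network on which \eqref{eq:phys} has an exponentially attracting, locally invariant manifold with the following property.
It has coordinates $z\in[0,R]^N$ proportional to the capacities of $N$ edges, and after a constant rescaling of time the flow on it is
\begin{equation}\label{eq:LV}
\dot z_i=z_i\bigl(r_i-(Mz)_i+\rho_i(z)\bigr),\qquad \|\rho\|_{C^1}<\delta .
\end{equation}
The same holds for all nearby lengths.
\end{theorem}

The hypothesis that the norm is not Euclidean cannot be dropped.
This is essentially the convergence theorem of~\cite{B22}.
We include a short proof, with an entropy function familiar from the single-commodity theory, in order to have convergence to a point.

\begin{theorem}\label{th:euclid}
For a Euclidean norm on $\R^k$, every positive solution of \eqref{eq:phys} converges.
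\end{theorem}

\proof
Let $q^*$ minimise $W(q)=\sum c_e\|q_e\|$ among flows that meet the demands.
Put $x_e^*=\|q_e^*\|$ and
$$
V(x)=\sum_e c_e\bigl(x_e-x_e^*-x_e^*\log(x_e/x_e^*)\bigr)\ge0,
$$
omitting the logarithmic term when $x^*_e=0$.
Since $q$ and $q^*$ meet the same demands,
$$
\sum c_ex_e\|\Lambda_e\|^2=\sum\langle q_e,\Delta_e\rangle=\sum\langle q_e^*,\Delta_e\rangle\le\sum c_ex_e^*\|\Lambda_e\| .
$$
Therefore
$$
\dot V=\sum c_e(x_e-x_e^*)H_e\le-\bigl(W(q)-W(q^*)\bigr)-\sum c_e\frac{(\|q_e\|-x_e)^2}{x_e}.
$$
Both terms on the right tend to zero along some sequence of times.
Along a subsequence, $q$ tends to a minimiser $q^\infty$ and $x_e\to\|q_e^\infty\|$.
With $q^*=q^\infty$, the function $V$ decreases to zero, and so $x\to x^*$.
\QED

Further commodities can be placed on pendant edges of their own without affecting the rest of a network.
Hence Theorems~\ref{th:cycle} and~\ref{th:euclid} show that \emph{all positive solutions of the $p$-norm dynamics converge, on all networks with $k$ commodities, if and only if $k=1$ or $p=2$}.

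We shall use a standard stability criterion~\cite[Chapter~17]{HS}, \cite{KM}.
Suppose that a system $\dot z_i=z_iG_i(z)$ in the non-negative orthant of $\R^3$ satisfies:
\begin{itemize}
\item[(H1)] each positive axis contains an equilibrium $\xi_i$, with a negative eigenvalue along the axis and two other eigenvalues $-\lambda_i^-<0<\lambda_i^+$;
\item[(H2)] the $\xi_i$ are joined in a cycle by saddle-sink connections in the coordinate planes;
\item[(H3)] $\lambda_1^-\lambda_2^-\lambda_3^->\lambda_1^+\lambda_2^+\lambda_3^+$.
\end{itemize}
Then the cycle is asymptotically stable.
These conditions persist under $C^1$-small changes of $G$.

From now on, $k=2$ and the norm is piecewise smooth.
Directions along which it is smooth are called \emph{smooth}.
For a unit vector $a$ in a smooth direction, the \emph{normal} $n_a$ is the gradient of the norm at $a$.
Thus $n_a\cdot a=1$, $n_{-a}=-n_a$, and $|n_a\cdot d|\le1$ for every unit vector $d$.
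Writing $[\,\cdot\,,\cdot\,]$ for the determinant, we have
\begin{equation}\label{eq:binet}
[n_d,n_a]\,[d,F]=n_a\cdot\bigl(F-(n_d\cdot F)\,d\bigr)\qquad (F\in\R^2).
\end{equation}
Taking $F=a$ gives the sign rule
\begin{equation}\label{eq:sign}
[n_d,n_a]\,[d,a]\ge0,\quad\text{with equality only if $n_d$ and $n_a$ are parallel.}
\end{equation}

\section{Stable states and their interaction matrices}\label{sec:states}

\begin{definition}
A \emph{stable state} is a two-source network with a positive equilibrium of \eqref{eq:phys} at which every $\Lambda_e$ has a smooth direction and all eigenvalues have negative real part.
\end{definition}

We draw a stable state by placing each vertex $v$ at $\phi_v\in\R^2$.
Edge $e$ then has length $c_e$ in the given norm and unit vector $\Lambda_e$, whose normal we call $n_e$.
Crossings in the drawing are not vertices.

\subsection{Adding and subdividing edges}

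Join some pairs of vertices of a stable state by \emph{new} edges $f$, with $\Delta_f\ne0$ in smooth directions, lengths $c_f=\|\Delta_f\|$, and capacities $y_f$.
At the stable state, with $y=0$, all growth rates $H$ vanish and $\partial_xH_{\rm old}$ is invertible.
The \emph{interaction matrix} of the new edges is
\begin{equation}\label{eq:A}
A=-\partial_yH_{\rm new}+\partial_xH_{\rm new}\,(\partial_xH_{\rm old})^{-1}\partial_yH_{\rm old}.
\end{equation}
Equivalently, if $x(y)$ solves $H_{\rm old}=0$, then $H_{\rm new}(x(y),y)=-Ay+O(|y|^2)$.

\begin{theorem}\label{th:add}
Suppose $A_{11}>0$.
For small $\varepsilon>0$, the first new edge can be added, with capacity $\varepsilon$ and a suitable length, to give a stable state.
As $\varepsilon\to0$, its drawing tends to the original one, and the interaction matrix of the remaining new edges tends to the Schur complement of $A_{11}$ in $A$.
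\end{theorem}

\proof
Take $y=(\varepsilon,0,\dots,0)$ and $x=x(y)$.
To make the added edge stationary, we solve $H_1=0$ for its length, together with $H_{\rm old}=0$ for $x$.
The implicit function theorem applies, because at $\varepsilon=0$ this length does not affect $H_{\rm old}$, and $\partial H_1/\partial c_1=-1/c_1$.

The Jacobian matrix at the resulting equilibrium is $\mathrm{diag}(x,\varepsilon)\,\partial H$.
All but one of its eigenvalues tend to those of the original state.
Taking determinants shows that the last is $-\varepsilon A_{11}+o(\varepsilon)$, so the state is stable.
The final assertion follows by continuity, since \eqref{eq:A} is a Schur complement of $-\partial H$, and Schur complements can be taken in stages.
\QED

\begin{definition}
A square matrix is \emph{attainable} if it is a limit of positive multiples of interaction matrices.
\end{definition}

We record two facts.
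\begin{itemize}
\item[(C1)] If $A$ is attainable, then so is the Schur complement of any principal block whose leading principal minors are positive.
This follows by applying Theorem~\ref{th:add} to one pivot at a time.
\item[(C2)] Subdividing an edge of a stable state, keeping its total length and giving both parts its capacity, produces a stable state.
Indeed, the two parts carry the same flow, so the difference of their capacities decays like $e^{-t}$. When this difference is zero, the dynamics is unchanged.
\end{itemize}

\subsection{Rigid states}

A \emph{load} assigns a vector $F_v\in\R^2$ to each vertex.
It is \emph{balanced} if $\sum F_v=0$ and $\sum[\phi_v,F_v]=0$.
An edge $e=(v,w)$ defines a balanced load $F^e$, equal to $\Delta_e$ at $v$, to $-\Delta_e$ at $w$, and to zero elsewhere.
The equation $L\phi=b$ reads $\sum\omega_eF^e=b$.

A stable state is \emph{rigid} if the $F^e$ span all balanced loads.
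This is the usual static rigidity of a plane framework~\cite{TW}.
With $\nu$ vertices it says that the $F^e$ have rank $2\nu-3$, so it is an open condition on the drawing.

Subdivide some edges of a rigid state.
We call these edges \emph{strings} and the inserted vertices \emph{nodes}.
A node $g$ inherits the unit vector $\Lambda_g$ and normal $n_g$ of its string.
Let $K$ be the inverse of the principal submatrix of $L$ indexed by the nodes.
If $g,h$ lie at fractions $t_g\le t_h$ along a string $e$, then
\begin{equation}\label{eq:K}
K_{gh}=t_g(1-t_h)/\omega_e ,
\end{equation}
and $K_{gh}=0$ for nodes on different strings.
For a new edge $f$, put
\begin{equation}\label{eq:coeff}
\gamma_{fg}=\pm[n_g,n_f]/c_f,\qquad \beta_{fg}=\pm[\Lambda_g,\Lambda_f],
\end{equation}
with the plus sign if $f$ starts at $g$ and the minus sign if it ends there.
Both coefficients are zero at all other nodes.

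\begin{theorem}\label{th:formula}
The interaction matrix of new edges in the subdivided state is
\begin{equation}\label{eq:formula}
A=\gamma K\beta^{T}.
\end{equation}
\end{theorem}

\proof
Fix a new edge $f'$, and let $\psi$ be the derivative of $\phi$ with respect to $y_{f'}$ along $x(y)$, at $y=0$.
Put $F=-F^{f'}/c_{f'}$.
Differentiating $H_{\rm old}=0$ and $L\phi=b$ gives:
\begin{itemize}
\item[(i)] $n_e\cdot(\psi_v-\psi_w)=0$ for each edge $e=(v,w)$ of the subdivided state;
\item[(ii)] $F-L\psi$ is a linear combination of the loads $F^e$ of these edges.
\end{itemize}
Since $\partial_xH_{\rm old}$ is invertible, these conditions determine $\psi$ up to translation.

We claim that they hold when $\psi$ vanishes at the original vertices and, at the nodes,
$$
\psi_g=\sum_hK_{gh}\bigl(F_h-(n_h\cdot F_h)\Lambda_h\bigr).
$$
Condition (i) holds because $n_g\cdot\psi_g=0$.
The load $F-L\psi$ is balanced, because $\sum[\phi_v,(L\psi)_v]=\sum[b_v,\psi_v]=0$.
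At each node it is parallel to the string.
By subtracting loads of the parts of the strings, we reduce it to a balanced load on the original vertices, and rigidity gives (ii).

For a new edge $f=(v,w)$, we have $A_{ff'}=-n_f\cdot(\psi_v-\psi_w)/c_f$.
Now \eqref{eq:binet} gives \eqref{eq:formula}.
\QED

This provides a way of enlarging rigid states, a version of the edge-splitting operation of rigidity theory~\cite{TW}.
\begin{itemize}
\item[(C3)] In a rigid state, insert a node on an edge and join it to an existing vertex.
Suppose that the joining edge has a smooth direction, with normal not parallel to that of the subdivided edge.
Then there is a rigid stable state with drawing arbitrarily close to this one.
\end{itemize}
Indeed, the $1\times1$ interaction matrix is positive by \eqref{eq:sign} and \eqref{eq:formula}, so Theorem~\ref{th:add} applies.
The edges at the node have two independent directions, so the rank of the $F^e$ increases by two.
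We refer to (C3) as \emph{pinning} a point to a vertex.

\subsection{Prescribing the strings}

\begin{definition}
A \emph{design} consists of finitely many abstract strings and edges.
Each string has a position in $\R^2$, a unit vector in a smooth direction, and finitely many nodes $g$ with distinct marks $\tau_g>0$.
Its nodes all lie at its position.
Each edge joins two nodes whose positions differ by a non-zero vector in a smooth direction.
The \emph{matrix of the design} is given by \eqref{eq:coeff} and \eqref{eq:formula}, with $K_{gh}=\min(\tau_g,\tau_h)$ for nodes on the same string and $K_{gh}=0$ otherwise.
\end{definition}

\begin{theorem}\label{th:design}
The matrix of every design is attainable.
\end{theorem}

\proof
We start from a triangle and build the strings inside it.

\paragraph{The triangle.}
Choose two smooth directions, of positive and negative slope, with non-parallel normals.
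They exist, since otherwise all normals would be parallel.
Put $O=0$, take $S_1=(u_1,u_2)$ in the positive quadrant along the first direction, and take $S_2=(u_1-h_1,u_2+h_2)$, with $h_1,h_2>0$ and $S_2-S_1$ along the second.
For small $h_1,h_2$, every direction from $O$ to the side $S_1S_2$ is smooth, with normal not parallel to that of $S_1S_2$.

Give the sides their lengths in the norm, and give $OS_1$, $OS_2$, $S_1S_2$ the weights $\omega=h_2/u_2$, $h_1/(u_1-h_1)$, $1$, respectively.
Then $L\phi$ is $(D_1,0)$ at $S_1$ and $(0,D_2)$ at $S_2$, with $D_1,D_2>0$.
We thus have an equilibrium of a two-source network.

To check stability, orient the sides cyclically, and let $w_e$ be proportional to $1/\omega_e$, with $\sum w_e=1$.
To first order, a perturbation $\tilde x$ of the capacities adds the same vector $\tilde q=\sum w_e\Lambda_e\tilde x_e$ to all three flows.
The linearisation is $\dot{\tilde x}_e=n_e\cdot\tilde q-\tilde x_e$.
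It has eigenvalue $-1$ on the line $\tilde q=0$, and
$$
\dot{\tilde q}=-T\tilde q,\qquad T=\sum_e w_e\bigl(I-\Lambda_en_e^T\bigr)=\sum_e w_e\,n_e^\perp(\Lambda_e^\perp)^T .
$$
Here $\mathrm{tr}\,T=1$, and $\det T=\sum_{e<e'}w_ew_{e'}[n_e,n_{e'}][\Lambda_e,\Lambda_{e'}]>0$ by \eqref{eq:sign}.
So the triangle is a stable state, and it is rigid.

\paragraph{The strings.}
Translating and shrinking a design multiplies its matrix by a positive constant.
We may therefore assume that all its positions lie inside the triangle, as close as we wish to the midpoint of $S_1S_2$.
By continuity, we may also perturb them so that the points chosen below on the sides are distinct and are not corners.

Consider a string with position $P$ and unit vector $d$.
The line through $P$ along $d$ meets a side whose normal is not parallel to $n_d$.
If $n_d$ is not parallel to the normal of $S_1S_2$, that side will do.
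Otherwise the line meets $OS_1$ or $OS_2$, and either will do.

We now use (C3) three times.
First, pin to $O$ the point where the ray $OP$ meets $S_1S_2$.
Second, pin to $S_1$ the point $P$ of the edge just created; this is allowed because $PS_1$ is nearly parallel to $S_1S_2$.
Third, pin to $P$ the point where the line along $d$ meets the side found above.
Each step disturbs the drawing as little as we please.
Doing this for all strings gives a rigid state with one edge $e$ for each string, whose initial vertex and direction are arbitrarily close to those prescribed.
The sign of $d$ does not affect \eqref{eq:formula}.

Finally, insert the nodes on $e$ at fractions $t_g=\kappa\omega_e\tau_g$.
As $\kappa\to0$ they approach the initial vertex, and $K_{gh}/\kappa\to\min(\tau_g,\tau_h)$ by \eqref{eq:K}.
Theorem~\ref{th:formula} completes the proof.
\QED

\section{Composing edges along a chain}\label{sec:chains}

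We now assume that the norm is not Euclidean.

\subsection{Cross-ratios of directions and of normals}

For unit vectors $d,d',a,a'$ in four distinct smooth directions, put
\begin{equation}\label{eq:XY}
X=\frac{[n_{d'},n_a]\,[n_d,n_{a'}]}{[n_d,n_a]\,[n_{d'},n_{a'}]},
\qquad
Y=\frac{[d',a]\,[d,a']}{[d,a]\,[d',a']}.
\end{equation}
The quadruple is \emph{harmonic} if $Y=-1$.
The next proof adapts von Staudt's classical theorem that maps preserving harmonic quadruples are projective.

\begin{theorem}\label{th:harmonic}
There is a harmonic quadruple for which the denominator of $X$ is non-zero and $|X|<1$.
\end{theorem}

\proof
Let $X_1$ and $X_2$ be the numerator and denominator of $X$.
For a harmonic quadruple, $X_1X_2\le0$ by \eqref{eq:sign}.
Exchanging $a$ and $a'$ keeps the quadruple harmonic and exchanges $X_1$ and $X_2$.
So if the theorem fails, then $X_1+X_2=0$ for all harmonic quadruples.

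Suppose that the unit circle contains a segment, and take a maximal one.
Choose a projective coordinate in which its directions form the interval $[0,\infty]$.
The quadruple $(d,d',a,a')=(-1,\infty,1,-3)$ is harmonic.
We perturb it to a harmonic quadruple of smooth directions with $d',a$ in that interval and $d,a'$ outside.
Then $X_1=0\ne X_2$, a contradiction.
Hence the norm is strictly convex, and $a\mapsto n_a$ is injective on smooth directions.

Fix a short open arc $I$ of smooth directions, and let $d\notin I$ be smooth.
Choose projective coordinates that put $d$ and $n_d$ at infinity.
The identity $X_1+X_2=0$ says that $a\mapsto n_a$ preserves midpoints on $I$.
Being continuous, it is affine there.
It therefore agrees on $I$ with a projective map that sends $d$ to $n_d$.
This map is determined by its values on $I$, and $d$ was arbitrary.
So there is an invertible matrix $B$ such that $n_a$ is parallel to $Ba$ in every smooth direction.

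The unit circle thus consists of finitely many arcs of orbits of the linear vector field $(Ba)^\perp$, which has no zero on it.
It is therefore a periodic orbit of a linear vector field, that is, an ellipse.
This contradicts our assumption on the norm.
\QED

\subsection{One-way edges}

\begin{theorem}\label{th:oneway}
Let $K$ be block diagonal, each block having the form $\min(\tau_g,\tau_h)$ with distinct positive marks.
For each $f$ in a finite set, choose nodes $g(f),h(f)$ and a real number $G_f$.
Then the matrix
\begin{equation}\label{eq:oneway}
A_{ff'}=K_{g(f)g(f')}-G_{f'}K_{g(f)h(f')}
\end{equation}
is attainable.
\end{theorem}

We call $f$ a \emph{one-way edge} from $g(f)$ to $h(f)$ with \emph{gain} $G_f$.
It acts on both nodes, but responds only to the first.

\medskip
\proof
By taking limits, we may assume that all gains are non-zero.
Fix the quadruple of Theorem~\ref{th:harmonic}.
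Varying $a'$ alone, we obtain every $Y$ near $-1$, with $|X|\le X_0$ for a fixed $X_0<1$.
For each $f$, take a large integer $m$ of suitable parity and choose $a'$ so that $Y^m=G_f$.
Write $X_f=X^m$; this tends to zero as $m\to\infty$.

\paragraph{The design.}
Place all the given strings at the origin, with unit vector $d$.
For each $f$, join $g(f)$ to $h(f)$ by a chain of $2m$ edges, alternately parallel to $a$ and $a'$.
The first edge has $\Delta=a$.
The other edges have non-zero signed lengths chosen so that the chain returns to the origin, which is possible for $m\ge2$.
Each interior node of the chain has its own string and the mark $\tau$.
The unit vectors of these strings are alternately $d'$ and $d$.

Number the nodes of one chain $0,\dots,2m$, with edge $l$ running from $l-1$ to $l$.
Write its coefficients \eqref{eq:coeff} as
$$
(\gamma_l,\beta_l)\ \text{ at node }l-1,\qquad(-\mu_l\gamma_l,-\nu_l\beta_l)\ \text{ at node }l .
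$$
By \eqref{eq:sign} and \eqref{eq:XY},
$$
\gamma_l\beta_l>0,\qquad \mu_l\nu_l\ge0,\qquad \prod_l\mu_l=X_f,\qquad \prod_l\nu_l=G_f .
$$
The numbers $\gamma_1,\beta_1$ are the same for all chains.
The matrix of this design is attainable by Theorem~\ref{th:design}.
We eliminate from it the edges $l\ge2$ of all chains.

\paragraph{The eliminated block.}
As $\tau\to\infty$, this block is $\tau\gamma^\circ(\beta^\circ)^T+O(1)$.
Here $\gamma^\circ$ and $\beta^\circ$ are the square bidiagonal matrices of coefficients of the eliminated edges at the interior nodes.
Expand a principal minor of $\gamma^\circ(\beta^\circ)^T$ by the Cauchy--Binet formula.
In a union of paths, there is at most one way to match a given set of edges to a given set of incident nodes.
Each term is therefore zero or a product of numbers $\gamma_l\beta_l$ and $\mu_l\nu_l\gamma_l\beta_l$, and is non-negative.
The term that matches each edge $l$ to node $l-1$ is positive.
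So (C1) applies for large $\tau$.

\paragraph{The Schur complement.}
For a vector $y$ indexed by the edges, put $\eta=K\beta^Ty$, using the matrix $K$ of the whole design.
The Schur complement is found by prescribing $y$ on the first edges, requiring $\gamma\eta=0$ on the others, and reading off $\gamma\eta$ on the first edges.
Along each chain, these equations are
$$
\beta_{l+1}y_{l+1}-\nu_l\beta_ly_l=\eta_l/\tau\quad(1\le l<2m),
\qquad
\eta_{l-1}=\mu_l\eta_l\quad(2\le l\le2m).
$$
At $1/\tau=0$ the system has a unique solution.
The first set of equations determines $y$, and shows that the chain contributes $\beta_1y_1$ to $\beta^Ty$ at $g(f)$ and $-G_f\beta_1y_1$ at $h(f)$.
This determines $\eta$ at the given nodes, and the second set determines it at the interior nodes.
The row of the first edge is then $\gamma_1(\eta_{g(f)}-X_f\eta_{h(f)})$.

By continuity in $1/\tau$, the Schur complement tends as $\tau\to\infty$ to the matrix with entries
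$$
\gamma_1\beta_1\Bigl(K_{g(f)g(f')}-G_{f'}K_{g(f)h(f')}
-X_f\bigl(K_{h(f)g(f')}-G_{f'}K_{h(f)h(f')}\bigr)\Bigr).
$$
This matrix is therefore attainable.
Letting all chain lengths tend to infinity gives \eqref{eq:oneway}.
\QED

\subsection{Arbitrary interaction matrices}

\begin{theorem}\label{th:all}
Every real square matrix $M$ is attainable.
\end{theorem}

\proof
Let $M$ be $N\times N$.
Take nodes $Z_1,\dots,Z_N$ on separate strings, each with mark $1$.
For each pair $i,j\le N$, take a string with three nodes $U_{ij},V_{ij},W_{ij}$, with marks $1,2,3$.
Use the following one-way edges:
\begin{itemize}
\item from $Z_j$ to $V_{1j}$, with gain $2$ and variable $z_j$;
\item from $U_{ij}$ to $Z_i$, with gain $\delta_{ij}-M_{ij}$ and variable $u_{ij}$;
\item from $W_{ij}$ to $V_{i+1,j}$, with gain $2$ and variable $w_{ij}$. For $i=N$, use gain $0$ and any end node.
\end{itemize}
The resulting matrix \eqref{eq:oneway} is attainable.
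With the convention $w_{0j}=z_j$, its rows for $u_{ij}$ and $w_{ij}$ are
$$
u_{ij}+w_{ij}-2w_{i-1,j}\qquad\text{and}\qquad u_{ij}+3w_{ij}-4w_{i-1,j}.
$$
The block of the $u$ and $w$ variables is block triangular, with diagonal blocks $\left(\begin{smallmatrix}1&1\\1&3\end{smallmatrix}\right)$, so (C1) applies.
Setting these rows to zero gives $u_{ij}=w_{ij}=z_j$.
The row for $z_i$ becomes
$$
z_i-\sum_j(\delta_{ij}-M_{ij})u_{ij}=(Mz)_i .
$$
Thus the Schur complement is $M$.
\QED

\section{Robust heteroclinic cycles}\label{sec:cycles}

\subsection{Reduction to a Lotka--Volterra system}

We realise the desired vector field on a centre manifold, a method used for parabolic equations by Pol\'a\v{c}ik~\cite{Pol}.

\medskip
\noindent{\bf Proof of Theorem~\ref{th:LV}.}
By Theorem~\ref{th:all}, there are a stable state, $N$ new edges with interaction matrix $A$, and $\kappa>0$, such that $\kappa A$ is as close to $M$ as we wish.
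Replace the length $c_i$ of the $i$th new edge by $c_i/(1+\varepsilon r_i)$, and allow a further perturbation $\zeta$ of all the lengths.

The vector field is smooth near the stable state and $(y,\varepsilon,\zeta)=0$, also for slightly negative $y$.
At this point the rows of the Jacobian matrix for $y$ vanish, and the block for $x$ is stable.
The centre manifold theorem with parameters~\cite{Carr} gives an exponentially attracting, locally invariant $C^3$ graph $x=\chi(y,\varepsilon,\zeta)$.
At $\varepsilon=0$, $\zeta=0$ it is tangent to the kernel of the Jacobian matrix, so $\chi(y,0,0)=x(y)+O(|y|^2)$.
On the graph,
$$
\dot y_i=y_i\bigl(\varepsilon r_i-(Ay)_i+O(|y|^2+\varepsilon^2+|\zeta|)\bigr).
$$
Put $y=\varepsilon\kappa z$, use $\varepsilon t$ as time, and take $|\zeta|<\varepsilon^2$.
We obtain
\begin{equation}\label{eq:reduced}
\dot z_i=z_i\bigl(r_i-\kappa(Az)_i+O(\varepsilon)\bigr).
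\end{equation}
By Taylor's theorem, the error is $O(\varepsilon)$ in $C^1([0,R]^N)$.
For small $\varepsilon>0$ this is \eqref{eq:LV}.
\QED

\subsection{Stability of the cycle and divergence of averages}

\noindent{\bf Proof of Theorem~\ref{th:cycle}.}
Consider the May--Leonard system
$$
\dot z_i=z_i(1-z_i-4z_{i+1}),\qquad i\in\mathbb{Z}/3 .
$$
Its equilibria $\xi_i$ on the axes have eigenvalue $-1$ along the axis, $\lambda_i^+=1$ and $\lambda_i^-=3$.
In the plane $z_3=0$, the variable $z_2$ is logistic and drives $z_1$ to zero.
This gives a connection from $\xi_1$ to $\xi_2$, and the other two follow by symmetry.
So (H1)--(H3) hold.

Apply Theorem~\ref{th:LV} with $R=2$ and $\delta$ small.
Then (H1)--(H3) hold for \eqref{eq:LV}, which has an asymptotically stable cycle.
Since the manifold is exponentially attracting, the cycle is also asymptotically stable for \eqref{eq:phys}, by the reduction principle for compact invariant sets~\cite{SF}.
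Its basin contains a non-empty open set of positive capacities.
All this remains true for nearby lengths.

The divergence of averages near attracting cycles is well known~\cite{Gau}, and we give the short argument.
Take a positive solution that tends to the cycle, and suppose that its time average converges.
Every limit of its empirical measures is an invariant measure on the cycle, and so is a convex combination of point masses at the $\xi_i$.
The weights are determined by the averages of the $z_i$, so the empirical measures converge.

It follows that each $t^{-1}\log z_j(t)$ converges, to the corresponding average of the growth rates of $z_j$ at the $\xi_i$.
At every $\xi_i$, the three growth rates have sum close to $-2$.
Hence some $z_j$ tends to zero.
The $\omega$-limit set then lies in the closure of a single connection and, being chain transitive, is an equilibrium.
This is impossible, since at that equilibrium one of the vanishing capacities has a positive growth rate.
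So the time average does not converge, and neither does the solution.
\QED

\section{A specific example with six vertices}\label{sec:example}

For the one-norm, a triangle with three chords is enough.
Take
$$
O=(0,0),\qquad S_1=(101,100),\qquad S_2=(100,200),
$$
with weights $\omega=100,1,100$ on $OS_1$, $OS_2$, $S_1S_2$, respectively.
The demands are equal: $D_1=D_2=10200$.
The normals of the sides are $\pm(1,1)$, $\pm(1,1)$ and $\pm(-1,1)$, so the calculation in the proof of Theorem~\ref{th:design} shows that this is a rigid stable state.

With $u=100/101$ and $s=10^{-6}$, insert the nodes
$$
P_1=uS_1,\qquad P_2=(1-s)S_2,\qquad P_3=4sS_1+(1-4s)S_2 .
$$
The new edges are $(P_1,P_2)$, $(P_2,P_3)$ and $(P_3,P_1)$.
Their normals are $(1,-1)$, $(-1,1)$ and $(1,1)$.
Up to positive factors in the rows and columns, formula \eqref{eq:formula} gives
$$
A=\begin{pmatrix}
1-s+\theta u&\theta&1-4s\\
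u&1&0\\
0&1/4&1/101
\end{pmatrix},
\qquad
\theta=\frac{201\cdot101^2\,s(1-s)}{300}\approx0.0068 .
$$
The column factors rescale $z$.
The row factors, if also applied to $r$, multiply each growth rate by a positive constant and cancel in (H3).

Choose $r=(3A_{11},1,9/101)$.
The equilibria on the axes and their eigenvalues are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Equilibrium & Expanding eigenvalue & Contracting eigenvalue\\
\hline
$\xi_1=(3,0,0)$ & $9/101$ along $z_3$ & $-199/101$ along $z_2$\\
\hline
$\xi_3=(0,0,9)$ & $1$ along $z_2$ & $\approx-5.98$ along $z_1$\\
\hline
$\xi_2=(0,1,0)$ & $\approx3.01$ along $z_1$ & $-65/404$ along $z_3$\\
\hline
\end{tabular}
\end{center}
In each coordinate plane, solutions are bounded and the two invasion rates have opposite signs.
There is therefore no interior equilibrium in that plane, and the Poincar\'e--Bendixson theorem gives the connection.
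We obtain the cycle $\xi_1\to\xi_3\to\xi_2\to\xi_1$.
The ratio of the two products in (H3) is about $7.06$.

The reduction \eqref{eq:reduced} now applies.
After a sufficiently small shortening of the three chords, in the proportions given by $r$ and the row factors, the one-norm dynamics on this network of six vertices and nine edges has an asymptotically stable heteroclinic cycle.

\section{Discussion}\label{sec:discussion}

Among piecewise smooth norms on the plane, convergence of the Physarum dynamics on all networks characterises the Euclidean ones.
For every other such norm, no function can decrease strictly along all non-stationary solutions and be continuous up to the cycle.
The range of behaviour is also much wider than cycling between three equilibria.
By Theorem~\ref{th:LV}, any compact hyperbolic invariant set of a Lotka--Volterra system in the open orthant has a counterpart in some two-source network.

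Our networks are specially constructed.
The oscillating edges are thin compared with the supporting triangle, and the chains in Section~\ref{sec:chains} become long as the norm approaches a Euclidean one.
We do not know how large a network must be to oscillate when $p$ is close to $2$, or how common oscillation is on the grids used in simulations.
Sigmoidal response functions, as used in~\cite{Tero10}, are not covered: for these, a sufficiently thin edge always decays, so a different mechanism would be needed.

\end{document}
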